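\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\va}{\bm{a}}
\newcommand{\vg}{\bm{g}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vz}{\bm{z}}
\newcommand{\xh}{\hat{\bm{x}}}
\newcommand{\mA}{\bm{A}}
\newcommand{\mP}{\bm{P}}

\title{Robust 1-bit compressed sensing without tessellations: a proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

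\begin{document}

\begin{abstract}
Plan and Vershynin showed that every unit vector in a subset $K$ of the Euclidean ball can be estimated from the signs of Gaussian measurements by maximizing a linear function over $K$, even if an adversary flips a fraction $\tau$ of the signs. We give a short proof of this theorem, whose only outside ingredient is Gaussian concentration. It uses no nets, hyperplane tessellations, chaining or smoothing. It also gives a stronger result: $O(\delta^{-2}w(K)^2)$ measurements, rather than $O(\delta^{-6}w(K)^2)$, suffice for squared error $\delta+17\tau$, where $w(K)$ is the mean width. We include a short proof of the companion theorem on a fixed signal with an unknown link function. One numerical constant in that theorem has to be corrected for some non-monotone links.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{One-bit compressed sensing}

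The task in 1-bit compressed sensing \cite{BB} is to estimate a unit vector $\vx\in\R^n$ from the bits $\sign\ip{\va_i}{\vx}$, $i=1,\dots,m$. Throughout, the $\va_i$ are independent standard Gaussian vectors in $\R^n$, and $\mA$ is the matrix with these rows. The signal is known to belong to a set $K$ in the unit Euclidean ball $B_2^n$. The size of this set is measured by its \emph{mean width}
$$
w(K):=\E\sup_{\vu\in K-K}\ip{\vg}{\vu}=2\E\sup_{\vu\in K}\ip{\vg}{\vu},
$$
where $\vg$ is a standard Gaussian vector. Given observed bits $\vy\in\{-1,1\}^m$, Plan and Vershynin \cite{PV} estimate $\vx$ by a solution $\xh$ of
\begin{equation}\label{eq:program}
\max\ \ip{\vy}{\mA\vu}\quad\text{subject to}\quad \vu\in K.
\end{equation}
The set $K$ need not be convex. All we shall use about $\xh$ is that $\xh\in K$ and $\ip{\vy}{\mA\xh}\ge\ip{\vy}{\mA\vx}$.

\subsection{Noisy measurements}

There are two main theorems in \cite{PV}, one for each of two noise models. Under \emph{random noise}, the $y_i$ are independent given $\mA$, and
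\begin{equation}\label{eq:model}
\E[y_i\mid\mA]=\theta(\ip{\va_i}{\vx}),\qquad \lambda:=\E\theta(g)g>0.
\end{equation}
Here $\theta:\R\to[-1,1]$ may be unknown, and $g$ is standard normal. Under \emph{adversarial noise}, $\vy$ is any string within Hamming distance $d_H\le\tau m$ of $\sign(\mA\vx)$. In this model both $\vx$ and $\vy$ may be chosen after $\mA$ has been drawn.

\subsection{Main results}

We number the two theorems as in \cite{PV}.

\begin{theorem}[Fixed signal, random noise]\label{thm:fixed}
Let $K\subseteq B_2^n$, fix a unit vector $\vx\in K$, and assume \eqref{eq:model}. For every $\beta>0$, with probability at least $1-\exp(-\beta^2)$,
$$
\|\xh-\vx\|_2^2\le\Delta:=\frac{w(K)+8\beta}{\lambda\sqrt m}.
$$
The probability is at least $1-\exp(-2\beta^2)$ if $\Delta\le2$, and also if $\theta(z)\ge\theta(-z)$ for all $z\ge0$.
\end{theorem}

\begin{remark}[The original constants]\label{rem:constants}
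The statement in \cite[Theorem 1.1]{PV} has the bound $8(w(K)+\beta)/(\lambda\sqrt m)$ and the probability $1-4\exp(-2\beta^2)$. Theorem~\ref{thm:fixed} implies it for every nondecreasing $\theta$. It also implies it for arbitrary $\theta$ whenever that bound is at most $2$; note that the trivial estimate $\bm 0$ has squared error $1$. In the remaining case we obtain $\beta^2$ in place of $2\beta^2$. Some such change is necessary, because the original statement can fail in that case (Section~\ref{sec:counter}).
\end{remark}

The uniform theorem is the harder of the two in \cite{PV}, and it is our main subject.

\begin{theorem}[All signals, adversarial noise]\label{thm:uniform}
Let $K\subseteq B_2^n$, $\delta>0$ and
$$
m\ge C\delta^{-2}w(K)^2.
$$
With probability at least $1-4\exp(-c\delta^2m)$, the following holds simultaneously for all unit vectors $\vx\in K$, all $\tau\in[0,1]$ and all $\vy\in\{-1,1\}^m$ with $d_H(\vy,\sign(\mA\vx))\le\tau m$. Every solution of \eqref{eq:program} satisfies
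\begin{equation}\label{eq:uniform}
\|\xh-\vx\|_2^2\le\delta+17\tau.
\end{equation}
\end{theorem}

\begin{remark}[The original statement]
Theorem 1.3 of \cite{PV} assumes $m\ge C\delta^{-6}w(K)^2$ and, with probability $1-8\exp(-c\delta^2m)$, bounds the squared error by
$$
\delta\sqrt{\log(e/\delta)}+11\tau\sqrt{\log(e/\tau)}.
$$
Here $\delta\le1$ is understood.\footnote{The first term vanishes at $\delta=e$. Any range $\delta\le\delta_0<e$ is covered by adjusting $C$ and $c$.} This follows from Theorem~\ref{thm:uniform}, including the constant $11$. If $\tau\le4/17$, then $11\sqrt{\log(e/\tau)}>17$. If $\tau>4/17$, then the increasing function $11\tau\sqrt{\log(e/\tau)}$ exceeds $4$, the squared diameter of the ball. We show in Section~\ref{sec:optimal} that the power $\delta^{-2}$ is optimal for \eqref{eq:program} and that $17$ cannot be replaced by $16.7$.
\end{remark}

\subsection{The idea, and earlier work}

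Suppose first that $\vy=\sign(\mA\vx)$, and put $\lambda_0=\E|g|=\sqrt{2/\pi}$. A routine estimate, proved in Section~\ref{sec:concentration}, shows that $\frac1m\|\mA\vu\|_1$ is within $\e$ of $\lambda_0\|\vu\|_2$ for all $\vu\in\conv(K)$. Apply it to $\vx$ and to the midpoint $\vu=(\vx+\xh)/2$:
\begin{equation}\label{eq:idea}
\lambda_0-\e\le\tfrac1m\|\mA\vx\|_1=\tfrac1m\ip{\vy}{\mA\vx}\le\tfrac1m\ip{\vy}{\mA\vu}\le\tfrac1m\|\mA\vu\|_1\le\lambda_0\|\vu\|_2+\e.
\end{equation}
The parallelogram law gives $\|\vu\|_2\le1-\|\xh-\vx\|_2^2/8$, so $\|\xh-\vx\|_2^2\le16\e/\lambda_0$. This is the whole deduction in the noiseless case. Bit flips add one more term, which the same routine estimate controls.

By comparison, \cite{PV} proves concentration of the discontinuous process $\ip{\sign(\mA\vx)}{\mA\vz}$, uniformly in both $\vx$ and $\vz$. That proof already uses the $\ell_1$ estimate above. In addition it needs the fixed-signal inequality, Sudakov minoration, union bounds over a net and over sets of coordinates, and the main theorem of \cite{PVtess} on hyperplane tessellations. Bilyk and Lacey \cite{BL} study the same process further.

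Later uniform results for general sets concern other estimators. Dirksen and Mendelson \cite{DM} treat dithered measurements by means of tessellations. Genzel and Stollenwerk \cite{GS} treat the generalized Lasso; they avoid tessellations by approximating the sign with Lipschitz functions and bounding the resulting product processes. Abdalla, Balan and Chen \cite{ABC} use a covering argument for the Lasso and for projected gradient descent. The rate $\delta^{-2}w(K)^2$ is known in such settings, at least up to logarithms. This literature also has sharper bounds for sparse signals and for small $\tau$, which we do not reproduce.

The closest precursor of our argument is due to Foucart \cite{F}. He observed that an $\ell_1/\ell_2$ restricted isometry property alone guarantees 1-bit recovery of sparse vectors by hard thresholding or by linear programming. See \cite{DJR,FL} for extensions to circulant measurements and to low-rank matrices. The identity $\ip{\sign(\mA\vx)}{\mA\vx}=\|\mA\vx\|_1$ and the use of a midpoint with the parallelogram law both come from this line of work. Our contribution is to apply these ideas to \eqref{eq:program} over an arbitrary set, and to include adversarial flips through the scalar inequality \eqref{eq:scalar}. The thresholding in that inequality is a familiar way to bound a sum of largest terms; compare \cite{RU}.

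The original proof of Theorem~\ref{thm:fixed} is already short, and the gain there is modest. We replace symmetrization by the standard splitting of $\va_i$ along and across $\vx$, as in the work of Plan, Vershynin and Yudovina \cite{PVY}.

\subsection{Organization}

Section~\ref{sec:deducing} derives Theorem~\ref{thm:uniform} from a concentration inequality, which is proved in Section~\ref{sec:concentration}. Section~\ref{sec:fixed} treats a fixed signal. Section~\ref{sec:constants} concerns only the values of constants and exponents.

\subsection{Notation}

We write $s_+=\max(s,0)$ and set $\sign(0)=1$. The letters $C,c$ stand for positive absolute constants. We shall use the identity $\E|g|\mathbf 1_{\{|g|>s\}}=\lambda_0e^{-s^2/2}$, $s\ge0$, and the two numbers
$$
b:=\sqrt{\log4}=1.177\ldots,\qquad \tau_*:=\Prob\{|g|>b\}=0.2390\ldots
$$
The level $b$ is chosen so that the event $\{|g|>b\}$ carries exactly half of $\E|g|$.

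\section{Deducing Theorem~\ref{thm:uniform} from a concentration inequality}\label{sec:deducing}

We need concentration only for a Lipschitz function of a single linear measurement.

\begin{proposition}[Concentration]\label{prop:concentration}
Let $T\subseteq B_2^n$, let $\phi:\R\to\R$ be $1$-Lipschitz, and let $\e>0$. If $m\ge4\e^{-2}w(T)^2$, then with probability at least $1-2\exp(-\e^2m/8)$,
$$
\sup_{\vu\in T}\Big|\frac1m\sum_{i=1}^m\phi(\ip{\va_i}{\vu})-\E\phi(\|\vu\|_2\,g)\Big|\le\e.
$$
\end{proposition}

It will be applied to $|s|$ and to $(|s|-b)_+$. The next lemma bounds the mean of the latter.

\begin{lemma}[Expectation]\label{lem:expectation}
For $0\le r\le1$ we have $\psi(r):=\E(r|g|-b)_+\le(\lambda_0/2-b\tau_*)\,r^2$.
\end{lemma}

\begin{proof}
We have $\psi'(r)=\E|g|\mathbf 1_{\{|g|>b/r\}}=\lambda_0e^{-b^2/(2r^2)}$. Since $b\ge1$, the ratio $\psi'(r)/r$ increases on $(0,1]$, so $\psi$ is a convex function of $r^2$ there. As $\psi(0)=0$, it follows that $\psi(r)\le r^2\psi(1)$. Finally, $\psi(1)=\lambda_0/2-b\tau_*$.
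\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $\e=\delta/750$. The sets $\conv(K)$ and $(K-K)/2$ lie in $B_2^n$, and both have mean width $w(K)$. Apply Proposition~\ref{prop:concentration} to the first with $\phi(s)=|s|$, and to the second with $\phi(s)=(|s|-b)_+$. With $C=1500^2$, both conclusions hold with probability at least $1-4\exp(-\e^2m/8)$. This event does not depend on $\vx$, $\vy$ or $\tau$, and the rest of the proof is deterministic.

For $p,q\in\R$, $y\in\{-1,1\}$ and $t>0$, we have
\begin{equation}\label{eq:scalar}
yq\le\frac{|p+2tq|-|p|}{2t}+2(|q|-b)_++2b\,\mathbf 1_{\{y\ne\sign(p)\}}.
\end{equation}
Indeed, $\sign(p)(p+2tq)\le|p+2tq|$, so the first term on the right is at least $\sign(p)q$. Changing $\sign(p)$ to its opposite adds at most $2|q|\le2(|q|-b)_++2b$.

Now take $t\in(0,1)$ and put
$$
\vz=\frac{\xh-\vx}{2},\qquad r=\|\vz\|_2\le1,\qquad \vu=\vx+2t\vz=(1-t)\vx+t\xh\in\conv(K).
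$$
Since $\|\vu\|_2^2=(1-t)\|\vx\|_2^2+t\|\xh\|_2^2-4t(1-t)r^2\le1-4t(1-t)r^2$, we have
\begin{equation}\label{eq:chord}
\|\vu\|_2\le1-2t(1-t)r^2.
\end{equation}
Average \eqref{eq:scalar} over $i$, with $p=\ip{\va_i}{\vx}$, $q=\ip{\va_i}{\vz}$ and $y=y_i$. By the optimality of $\xh$,
\begin{align*}
0\le\frac1m\ip{\vy}{\mA\vz}
&\le\frac{\|\mA\vu\|_1-\|\mA\vx\|_1}{2tm}+\frac2m\sum_{i=1}^m\big(|\ip{\va_i}{\vz}|-b\big)_++2b\tau\\
&\le\frac{\lambda_0(\|\vu\|_2-1)+2\e}{2t}+2\psi(r)+2\e+2b\tau\\
&\le-\lambda_0(1-t)r^2+(\lambda_0-2b\tau_*)r^2+(2+1/t)\e+2b\tau.
\end{align*}
The second line uses concentration, and the third uses \eqref{eq:chord} and Lemma~\ref{lem:expectation}. Choose $t=1/100$ and divide by $2b$:
$$
\Big(\tau_*-\frac{\lambda_0}{200b}\Big)r^2\le\tau+44\e.
$$
The coefficient on the left exceeds $0.2390-0.0034>4/17$. Hence $\|\xh-\vx\|_2^2=4r^2\le17\tau+748\e\le17\tau+\delta$.
\end{proof}

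\section{Concentration: proof of Proposition~\ref{prop:concentration}}\label{sec:concentration}

\subsection{Tools: Gaussian concentration}

We quote one classical result; see \cite[Theorems 5.5 and 5.6]{BLM}.

\begin{theorem}[Gaussian concentration]\label{thm:gauss}
Let $F:\R^N\to\R$ be $L$-Lipschitz, and let $\vg$ be a standard Gaussian vector in $\R^N$. Then for all $t>0$,
$$
\E e^{t(F(\vg)-\E F(\vg))}\le e^{t^2L^2/2}
\quad\text{and}\quad
\Prob\{F(\vg)\ge\E F(\vg)+t\}\le e^{-t^2/(2L^2)}.
$$
\end{theorem}

\subsection{Proof of Proposition~\ref{prop:concentration}}

This is the textbook argument by symmetrization and contraction \cite[Chapters 4 and 6]{LT}, which for $\phi(s)=|s|$ gives \cite[Lemma 2.1]{PVtess}. We include both steps. Since $\phi$ may be replaced by $-\phi$, it suffices to show that
$$
Z:=\sup_{\vu\in T}\frac1m\sum_{i=1}^m\big[\phi(\ip{\va_i}{\vu})-\E\phi(\ip{\va_i}{\vu})\big]
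$$
exceeds $\e$ with probability at most $\exp(-\e^2m/8)$.

Let $\va_i'$ be independent copies of the $\va_i$, and let $\sigma_i$ be independent uniform signs. The differences $\phi(\ip{\va_i}{\cdot})-\phi(\ip{\va_i'}{\cdot})$ are independent and symmetric, so Jensen's inequality gives
$$
m\E Z\le\E\sup_{\vu\in T}\sum_i\sigma_i\big[\phi(\ip{\va_i}{\vu})-\phi(\ip{\va_i'}{\vu})\big]\le2\E\sup_{\vu\in T}\sum_i\sigma_i\phi(\ip{\va_i}{\vu}).
$$
For bounded functions $f,h$ on $T$ and a single uniform sign $\sigma$,
\begin{align*}
2\E\sup_T\big(f+\sigma\,\phi\circ h\big)
&=\sup_{\vu,\vv\in T}\big[f(\vu)+f(\vv)+\phi(h(\vu))-\phi(h(\vv))\big]\\
&\le\sup_{\vu,\vv\in T}\big[f(\vu)+f(\vv)+|h(\vu)-h(\vv)|\big]
=2\E\sup_T(f+\sigma h).
\end{align*}
Applied conditionally to each $\sigma_i$ in turn, this removes $\phi$ from every term. The vector $\sum_i\sigma_i\va_i$ is distributed as $\sqrt m\,\vg$, and therefore
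$$
\E Z\le\frac2{\sqrt m}\E\sup_{\vu\in T}\ip{\vg}{\vu}=\frac{w(T)}{\sqrt m}\le\frac\e2.
$$
Finally, $\frac1m\|(\mA-\mA')\vu\|_1\le m^{-1/2}\|\mA-\mA'\|_F$ for any two matrices and any $\vu\in B_2^n$. Thus $Z$ is an $m^{-1/2}$-Lipschitz function of the entries of $\mA$. Theorem~\ref{thm:gauss} with $t=\e/2$ finishes the proof of the proposition, and with it the proof of Theorem~\ref{thm:uniform}. \qed

\section{A fixed signal: proof of Theorem~\ref{thm:fixed}}\label{sec:fixed}

Let $\mP$ be the orthogonal projection onto $\vx^\perp$. The variables $X_i=y_i\ip{\va_i}{\vx}$ are iid with mean $\lambda$. The conditional law of $\vy$ given $\mA$ depends only on $\mA\vx$, so the family $(\mP\va_i)$ is independent of $(\mA\vx,\vy)$. Since $y_i=\pm1$, we may write
\begin{equation}\label{eq:split}
\frac1{\sqrt m}\sum_{i=1}^my_i\va_i=S\vx+\mP\vg,\qquad S:=\frac1{\sqrt m}\sum_{i=1}^mX_i,
\end{equation}
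where $\vg$ is a standard Gaussian vector independent of $S$.

We may assume that $K_\Delta=\{\vu\in K:\|\vu-\vx\|_2^2>\Delta\}$ is nonempty, so that $\Delta<4$. On this set, $\alpha(\vu):=1-\ip{\vx}{\vu}\ge\|\vu-\vx\|_2^2/2>\Delta/2$. By \eqref{eq:split}, the optimality of $\xh$ gives $S\alpha(\xh)\le\ip{\vg}{\mP\xh}$. Hence $\xh\in K_\Delta$ implies
$$
S\le W:=\sup_{\vu\in K_\Delta}\frac{\ip{\vg}{\mP\vu}}{\alpha(\vu)}.
$$
It remains to compare the independent real random variables $S$ and $W$.

The quantity $\sup_{\vu\in K}\ip{\mP\vg}{\vu}$ is nonnegative because $\vx\in K$, and its mean is at most $w(K)/2$ by Jensen's inequality. So $\E W\le w(K)/\Delta$, which gives $\E(S-W)\ge8\beta/\Delta$. Moreover, $\|\mP\vu\|_2^2\le1-(1-\alpha(\vu))^2$, so $W$ is an $L$-Lipschitz function of $\vg$ with $L^2=4/\Delta-1$.

For $S$, put $M(s)=\E e^{sX_1}$. Since $|X_1|$ is distributed as $|g|$, we have $M(s)+M(-s)=2e^{s^2/2}$, and so $M(s)M(-s)\le e^{s^2}$. Also $M(s)\ge e^{s\lambda}$ by Jensen's inequality. Consequently
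\begin{equation}\label{eq:mgf}
\E e^{-s(X_1-\lambda)}\le e^{\kappa s^2/2}\qquad(0\le s\le\lambda)
\end{equation}
holds with $\kappa=2$.

Take any $\kappa\ge1$ for which \eqref{eq:mgf} holds, and set $V=\kappa+L^2\ge1$ and $t=8\beta/(\Delta V)$. Then $t/\sqrt m\le\lambda$. Independence, \eqref{eq:mgf} and Theorem~\ref{thm:gauss} give
$$
\Prob\{S\le W\}\le\E e^{t(W-S)}\le\exp\Big(-\frac{8\beta t}{\Delta}+\frac{Vt^2}2\Big)=\exp\Big(-\frac{32\beta^2}{(\kappa-1)\Delta^2+4\Delta}\Big).
$$
For $\kappa=2$ the last denominator is at most $32$, and it is at most $16$ if $\Delta\le2$. If $\theta(z)\ge\theta(-z)$ for $z\ge0$, Lemma~\ref{lem:kappa} below allows $\kappa=1$, and the denominator is again at most $16$. \qed

\section{The constants}\label{sec:constants}

\subsection{Monotone links}

The following calculation was used for the last clause of Theorem~\ref{thm:fixed}.

\begin{lemma}[Lower tail]\label{lem:kappa}
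If $\theta(z)\ge\theta(-z)$ for all $z\ge0$, then \eqref{eq:mgf} holds with $\kappa=1$.
\end{lemma}

\begin{proof}
We have $M(-s)=e^{s^2/2}-\E\theta(g)\sinh(sg)$. Only the odd part of $\theta$ enters this formula and the definition of $\lambda$. So we may assume that $\theta$ is odd, with $0\le\theta\le1$ on $[0,\infty)$.

Put $f(v)=\lambda_0\theta(\sqrt{2v})e^{-v}\in[0,1]$ and $F(v)=\int_0^vf\le v$. The substitution $v=g^2/2$ gives $\lambda=\int_0^\infty f\le1$ and
$$
\E\theta(g)g^3=\int_0^\infty2vf(v)\,dv\ge\int_0^\infty2F(v)f(v)\,dv=\lambda^2.
$$
Hence, for $0<s\le\lambda$,
$$
\E\theta(g)\sinh(sg)\ge s\lambda+s^3\lambda^2/6\ge s\lambda(1+s^4/6).
$$
On the other hand, $(1-e^{-v})/v$ is decreasing and $s\lambda\ge s^2$, so
$$
e^{s^2/2}\,\frac{1-e^{-s\lambda}}{s\lambda}\le\frac{\sinh(s^2/2)}{s^2/2}\le1+\frac{s^4}6.
$$
Together these bounds give $M(-s)\le e^{s^2/2-s\lambda}$.
\end{proof}

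\subsection{A non-monotone link}\label{sec:counter}

Here is the example promised in Remark~\ref{rem:constants}. Take
\begin{equation}\label{eq:example}
K=\{\vx,-\vx\},\qquad \theta(z)=\sign(z)\,\sign(a-|z|).
\end{equation}
Thus a bit is flipped exactly when $|\ip{\va_i}{\vx}|>a$. Then $w(K)=2\lambda_0<2$, and
$$
\lambda=\lambda_0\big(1-2e^{-a^2/2}\big),\qquad \mu:=\E X_1^3=2\lambda_0\big(1-(a^2+2)e^{-a^2/2}\big).
$$
As $a\downarrow b$, we have $\lambda\downarrow0$ and $\mu\to-\lambda_0b^2<0$. Uniformly in $a$, for small $s$,
$$
M(-s)=1-\lambda s+\frac{s^2}2-\frac{\mu s^3}6+O(s^4),\qquad \frac{d}{ds}M(-s)=-\lambda+s+O(s^2).
$$
This convex function therefore attains its minimum at $s=\lambda+O(\lambda^2)$, and the minimum value is
$$
\rho=1-\frac{\lambda^2}2+\frac{|\mu|\lambda^3}6+O(\lambda^4).
$$
Fix $a>b$ so close to $b$ that $\rho>e^{-\lambda^2/2}$. The variable $X_1$ has a positive mean, takes both signs and has all exponential moments. Cram\'er's theorem \cite[Theorem 2.2.3]{DZ} thus gives $\Prob\{S<0\}=\rho^{m+o(m)}$. On this event $\xh=-\vx$, and the squared error is $4$.

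With $\beta=\lambda\sqrt m/2-2$, the bound in \cite[Theorem 1.1]{PV} is less than $4$. The failure probability stated there is $4e^{-2\beta^2}=e^{-m\lambda^2/2+o(m)}$, which is smaller than $\Prob\{S<0\}$ for large $m$. Statements with unspecified absolute constants are unaffected. In particular, \cite[Corollary 1.2]{PV} follows for every $\theta$ from Theorem~\ref{thm:fixed} with $\beta=\delta\sqrt m/16$.

\subsection{Optimality in Theorem~\ref{thm:uniform}}\label{sec:optimal}

Let the adversary flip bits as in \eqref{eq:example}, now with $a$ slightly below $b$. As $m\to\infty$, the flipped fraction tends to $\Prob\{|g|>a\}$, which is arbitrarily close to $\tau_*$. Meanwhile $\frac1m\ip{\vy}{\mA\vx}$ has a negative limit, so the squared error is eventually $4$. Thus $17$ in \eqref{eq:uniform} cannot be replaced by any number below $4/\tau_*=16.73\ldots$

For the power of $\delta$, fix $\delta\le1/4$, take $\tau=0$, and let $K$ be the cap of unit vectors $\vu$ with $\ip{\vu}{\vx}\ge1-\delta$. It lies in a ball of radius $\sqrt{2\delta}$, so $w(K)^2\le8\delta n$. The tangent of its angular radius is less than $2\sqrt\delta$. Let $m=\lceil n/(4\delta)\rceil$ and $n\to\infty$. By \eqref{eq:split}, the tangent of the angle between $\vx$ and $\sum_iy_i\va_i$ tends in probability to $2\sqrt\delta/\lambda_0>2\sqrt\delta$. So with probability tending to one, $\xh$ lies on the rim of the cap and $\|\xh-\vx\|_2^2=2\delta$, although $m\ge\delta^{-2}w(K)^2/32$.

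\section{Discussion}

Uniform recovery by \eqref{eq:program} does not require any control of how the sign pattern varies with the signal. The vector $\mA^{\mathsf T}\sign(\mA\vx)$ is a subgradient of the convex function $\vu\mapsto\|\mA\vu\|_1$ at $\vx$, and the values of a convex function control its subgradients. The proof in Section~\ref{sec:deducing} uses the Gaussian distribution only through two instances of Proposition~\ref{prop:concentration}. It therefore applies to any matrix, random or not, that satisfies those two estimates.

\end{document}
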